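# Completeness for the logic of LF specifications: a dichotomy over signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Southern proved the soundness of a proof system for $\mathcal L_{LF}$, the logic underlying the Adelfa proof assistant. We strengthen soundness to soundness and completeness, and determine for every LF signature whether this can be done effectively. Evaluation of closed atoms and one infinitary rule give a complete cut-free calculus for all signatures. A sound, complete and effective calculus exists if and only if the signature declares at most one type family. In that case the whole logic, with higher-order and context quantifiers, is decidable. In every other case it is equivalent to true arithmetic.

## 1. Introduction

### Previous results

The atomic formulas of $\mathcal L_{LF}$ are LF typing judgements over a signature $\Sigma$. Its quantifiers range over terms and over contexts. The main theorem of Southern's thesis [1, Chapter 4] is that a sequent calculus for this logic is sound: every derivable sequent is valid.

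Nadathur and Southern developed this calculus further [2] and described its implementation in Adelfa [3]. Johnson and Nadathur [4] added a rule for transporting theorems between context schemas and proved it sound. These are the strongest results I know of. I know of no earlier completeness theorem, decision procedure, or classification of validity for this logic.

### New results

Call a calculus *effective* if its derivable formulas are recursively enumerable (r.e.). Call a formula *existential* if $\exists$ occurs in it only positively, and $\forall$ and the context quantifier $\Pi$ only negatively.

A family $a:\mathrm{Type}$ is *self-contained* if every constant whose type has target $a$ has a type built from $a$ alone. The families `nat`, `tp`, `prop` and `ty` in the four case studies of [1] are self-contained. An *$a$-formula* is one in which all types, including those in schemas, are built from $a$ alone.

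The calculus $\mathsf S^\omega$ is defined in Section 3. It consists of Southern's logical rules, one of her structural rules, evaluation of closed atoms, and an $\omega$-rule.

**Theorem 1.** Let $\Sigma$ be any well-formed LF signature.

**(A)** A well-formed sequent without annotations is valid if and only if it is derivable in $\mathsf S^\omega$. Neither cut nor induction is needed. Valid existential formulas have finite derivations that do not use the $\omega$-rule.

**(B)** If $a$ is self-contained, validity of $a$-formulas is decidable. If $\Sigma$ declares at most one type family, validity of all formulas is decidable.

**(C)** If $\Sigma$ declares at least two type families, then:

1. validity is many-one equivalent to true arithmetic, $\mathrm{Th}(\mathbb N,+,\times)$;
2. the valid formulas of the form $\forall x{:}\alpha.\,(F_1\supset\cdots\supset F_n\supset\bot)$, with all $F_i$ atomic, are not r.e.;
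3. no r.e. set of sound finitary rules becomes complete when the $\omega$-rule is added with bounded nesting depth.

**Corollary 2.** $\mathcal L_{LF}$ over $\Sigma$ has a sound, complete and effective calculus if and only if $\Sigma$ declares at most one type family.

Indeed, in case (B) the valid formulas form a decidable set of axioms, and in case (C) they are not r.e. Part (C) needs neither dependent types nor term constants. It applies already to $\Sigma=(a:\mathrm{Type},\ b:\mathrm{Type})$.

We also determine what the context quantifiers contribute.

**Theorem 3.** For formulas without context quantifiers, validity has Turing degree

- $\mathbf 0$ if $\Sigma$ has at most one type family;
- $\mathbf 0'$ if it has at least two, all of kind $\mathrm{Type}$;
- $\mathbf 0^{(\omega)}$ if it has a dependent family.

Part (A) uses the classical method of $\omega$-logic [5] and has a short proof. The main work is in (B) and (C). Part (B) rests on a theorem about pure λ-terms, Theorem 4, which generalizes both Padovani's theorem on minimal models [6] and the decidability of unary PCF [7, 8].

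## 2. The logic

We recall what we need from [1, Chapters 2–4].

*Arities* are simple types over one base type $o$. An LF type has the arity obtained by erasing dependencies and replacing each atomic type by $o$. There are infinitely many *names* (nominal constants) of each arity.

Terms are simply typed λ-terms over variables, names and the constants of $\Sigma$. We identify a term with its β-normal η-long form. A *closed* term has no free variables, but may contain names. A *pure* term is a closed term without names or constants. The set of names in the normal form of $M$ is $\operatorname{supp}M$.

Contexts and formulas are given by
$$G::=\cdot\mid\Gamma\mid G,n{:}A,$$
$$F::=\{G\vdash M:A\}\mid\top\mid\bot\mid F\wedge F\mid F\vee F\mid F\supset F\mid\forall x{:}\alpha.F\mid\exists x{:}\alpha.F\mid\Pi\Gamma{:}\mathcal C.F .$$
Well-formedness requires only that arities match.

A *schema* $\mathcal C$ is a finite list of blocks $\{\vec x{:}\vec\alpha\}(y_1{:}A_1,\dots,y_k{:}A_k)$. A block is instantiated by replacing $\vec x$ with closed terms and $\vec y$ with names. An instance of $\mathcal C$ is a finite concatenation of block instances. It may declare a name twice.

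A closed atom $\{G\vdash M:A\}$ is *valid* if, in LF, $G$ is a well-formed context, $A$ is a well-formed type in $G$, and $M$ checks against $A$. Connectives are classical. Term quantifiers range over all closed terms of the given arity, and $\Pi\Gamma{:}\mathcal C$ ranges over the instances of $\mathcal C$. We write $\neg F$ for $F\supset\bot$ and $\exists\Gamma$ for $\neg\Pi\Gamma\neg$.

Validity of closed atoms is decidable. We use *inversion* [1, Theorem 2.12]: a term $h\,M_1\cdots M_n$ checks against an atomic type $P$ exactly when $h$ has a declared type $\Pi\vec x{:}\vec A.P'$, each $M_i$ checks against the corresponding instance of $A_i$, and $P=P'[\vec M/\vec x]$.

A sequent $N;\Psi;\Xi;\Omega\longrightarrow F$ has a finite set $N$ of names, eigenvariables $\Psi$, typed context variables $\Xi$, assumptions $\Omega$ and a goal $F$. It is *closed* if $\Psi$ and $\Xi$ are empty. A closed sequent is valid if $F$ is valid or some member of $\Omega$ is not.

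The *closed instances* of a sequent arise by substituting closed terms avoiding $N$ for $\Psi$, substituting closed contexts of the prescribed types for $\Xi$, and enlarging $N$ accordingly. By definition, a sequent is valid if all its closed instances are.

## 3. A complete calculus: proof of (A)

From [1, Section 4.2] we take the logical rules and the rule *ctx-str*, all proved sound there. The logical rules are the usual single-conclusion sequent rules:

- $\forall$-R and $\exists$-L introduce an eigenvariable applied to the names in $N$.
- $\Pi$-R introduces a context variable.
- $\forall$-L, $\exists$-R and $\Pi$-L take a witness built from names in $N$.

Read upwards, *ctx-str* allows $N$ to be enlarged. The calculus $\mathsf S^\omega$ has these rules and two more.

- **Eval.** A sequent is an axiom if its goal is a valid closed atom, or if one of its assumptions is an invalid closed atom. The atom must be unannotated.
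- **ω.** Infer a sequent from all its closed instances.

Derivations are well-founded trees. Both new rules preserve validity by definition, so $\mathsf S^\omega$ is sound.

For completeness, we prove the following for closed sequents, by induction on the number of logical symbols in a closed formula $F$.

(i) If $F$ is valid, every closed sequent with goal $F$ is derivable.

(ii) If $F$ is invalid, every closed sequent with $F$ among its assumptions is derivable.

Atoms are handled by Eval, and $\top,\bot$ by their axioms. For $\wedge$ and $\vee$, apply the right rule in (i) and the left rule in (ii), then use the induction hypothesis.

If $F_1\supset F_2$ is valid, apply $\supset$-R, then (ii) for $F_1$ or (i) for $F_2$. If it is invalid, apply $\supset$-L, then (i) for $F_1$ and (ii) for $F_2$.

If $\forall x.F'$ or $\Pi\Gamma.F'$ is valid, apply its right rule and then ω. Each resulting goal is a closed instance of $F'$, hence valid, and (i) applies. If $\exists x.F'$ is invalid, apply $\exists$-L, ω and (ii) in the same way.

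If $\forall x.F'$ or $\Pi\Gamma.F'$ is invalid, choose a counterexample. Add the names used to build it by *ctx-str*, apply the left rule, and use (ii). If $\exists x.F'$ is valid, do the same with a witness, $\exists$-R and (i).

By (i) and (ii), every valid closed sequent is derivable. One more application of ω derives every valid sequent. For an existential formula, the cases that use ω never arise. ∎

The two new rules are also sound under every height assignment of [1, Section 4.4]. So any further sound rules, including cut, induction and the transport rule of [4], can be added without changing the derivable annotation-free sequents.

## 4. Finitely many pure terms suffice

A *label* is a name or one of two new symbols $\sharp_1,\sharp_2$. Put $Z=\{\sharp_1,\sharp_2\}$.

*Join terms* are simply typed λ-terms, up to βη, over a constant $\sqcup:o\to o\to o$ and a constant $[S]:o$ for each finite set $S$ of labels. We write $[\sharp_i]$ for $[\{\sharp_i\}]$. The constants have no reduction rules.

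The *value* $|t|$ of a closed join term of type $o$ is the union of the sets in its normal form. Types $o^n\to o$, with $n\ge0$, are called *first-order*. For each closed $k:o^n\to o$, its normal form gives a set $C$ of labels and a set $L\subseteq\{1,\dots,n\}$ with
$$|k\,t_1\cdots t_n|=C\cup\bigcup_{l\in L}|t_l|.\tag{1}$$

For closed join terms of the same type, write $M\equiv M'$ if $|M\vec Q|=|M'\vec Q|$ for all full tuples $\vec Q$ of closed join terms.

**Theorem 4.** For each type $\alpha$ one can compute a finite set of pure terms of type $\alpha$ such that every pure term of type $\alpha$ is $\equiv$ to one of them.

If the representatives may use $\sqcup$ and ground constants, this is essentially the theorem of Loader and Schmidt-Schauß on unary PCF [7, 8]. If the arguments $\vec Q$ may not use $\sqcup$, it is essentially Padovani's theorem [6]. We need the mixed case, where the arguments may use $\sqcup$ and the representatives may not.

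We follow Laird's idea of retracting every type onto first-order types [9]. The new ingredient is a second, inexact retraction that does not use $\sqcup$. Whenever it gives a wrong answer, it supplies a substitute for $\sqcup$.

Define a preorder on finite sets of labels by
$$V\lhd W\iff V=W\ \text{ or }\ Z\subseteq W\subseteq V\cup Z .$$
It is compatible with union: $V\lhd W$ and $V'\lhd W'$ imply $V\cup V'\lhd W\cup W'$. Extend it to closed join terms by putting $M\lhd M'$ if $|M\vec Q|\lhd|M'\vec Q|$ for all $\vec Q$.

We work in two *modes*.

| Mode | Relation $\preceq$ | Permitted constants |
|---|---|---|
| exact | $\equiv$ | $\sqcup$ |
| detecting | $\lhd$ | $[\sharp_1],[\sharp_2]$ |

The restriction on constants applies to the terms we construct, not to their arguments.

**Lemma 5.** In either mode, $M\preceq M'$ and $Q\preceq Q'$ imply $MQ\preceq M'Q'$.

*Proof.* Let $\sqsubseteq$ be the logical relation on closed join terms that agrees with $\preceq$ at type $o$. Each constant is related to itself, by compatibility with union. By the fundamental lemma of logical relations, each closed term is related to itself. Hence $M\sqsubseteq M'$ implies $M\preceq M'$.

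Conversely, if $M\preceq M'$ and $\vec Q\sqsubseteq\vec Q'$, then $M\vec Q\preceq M\vec Q'\preceq M'\vec Q'$. So the two relations coincide, and $\sqsubseteq$ is closed under application. ∎

A *coding* of $\alpha$ consists of first-order types $\varphi_1,\dots,\varphi_t$ and closed terms
$$s_i:\alpha\to\varphi_i,\qquad r:\varphi_1\to\cdots\to\varphi_t\to\alpha$$
that use only permitted constants and satisfy $M\preceq r\,(s_1M)\cdots(s_tM)$ for every closed join term $M:\alpha$.

**Lemma 6.** In either mode, one can compute a coding of every type
$$(o^{n_1}\to o)\to\cdots\to(o^{n_m}\to o)\to o .$$

*Proof.* A *state* is a partial function $p$ on $\{1,\dots,m\}$ with $\emptyset\ne p(j)\subseteq\{1,\dots,n_j\}$. In detecting mode each $p(j)$ must be a singleton. There is one component $s_p$ for each state:
$$s_p\,M=\lambda(z_j)_{j\notin\operatorname{dom}p}.\ M\,K_1\cdots K_m,\qquad
K_j=\begin{cases}\lambda\vec v.\bigsqcup_{l\in p(j)}v_l&j\in\operatorname{dom}p,\\ \lambda\vec v.\,z_j&j\notin\operatorname{dom}p.\end{cases}$$
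In detecting mode this does not use $\sqcup$.

Take variables $q_p$ for the components and $k_1,\dots,k_m$ for the arguments. By downward recursion on the size of $\operatorname{dom}p$, define
$$T_p=q_p\,(A_{p,j})_{j\notin\operatorname{dom}p}.$$
If $n_j=0$, then $A_{p,j}=k_j$. Otherwise $A_{p,j}$ is the complete tree of applications of $k_j$ of depth $n_j$. Its leaf at address $l_1\cdots l_{n_j}$ is $T_{p[j\mapsto L]}$, where $L=\{l_1,\dots,l_{n_j}\}$.

In detecting mode, when $L$ has at least two elements, the leaf is instead an *alarm*. This is $k_j$ applied to $[\sharp_1]$ in position $\min L$ and to $[\sharp_2]$ in all other positions. Finally, put $r=\lambda\vec q\,\vec k.\,T_\emptyset$.

Fix closed $M$ and $\vec k$, and substitute $s_pM$ for $q_p$. Let $C_j,L_j$ describe $k_j$ as in (1), and put $W=|M\vec k|$.

The normal body of $M$ is a tree of $\sqcup$-nodes, leaves $[S]$, and *$j$-nodes*, which are applications of the $j$th argument variable. Call a node *live* if the path to it leaves each $j$-node through a child in $L_j$. Call it *$p$-live* if the path leaves each $j$-node through a child in $p(j)$; this is impossible when $j\notin\operatorname{dom}p$.

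Then $W$ is the union of the sets $S$ at live leaves and the sets $C_j$ at live $j$-nodes. Likewise,
$$|T_p|=\bigcup\{S:\text{some leaf }[S]\text{ is }p\text{-live}\}\ \cup\ \bigcup\{|A_{p,j}|:j\notin\operatorname{dom}p,\ \text{some }j\text{-node is }p\text{-live}\},$$
$$|A_{p,j}|=C_j\cup\bigcup_{\emptyset\ne L\subseteq L_j}|\text{the leaf for }L|.$$
An alarm occurring in the last union has value $C_j\cup Z$.

Unfold these equations from $T_\emptyset$. Every state met satisfies $p(j)\subseteq L_j$, so its $p$-live nodes are live. If an alarm is met, it follows that $Z\subseteq|T_\emptyset|\subseteq W\cup Z$, as required. If none is met, then $|T_\emptyset|\subseteq W$, and it remains to prove the reverse inclusion.

Let $\nu$ be a live node. List the distinct indices $j_1,\dots,j_d$ of the nodes strictly above $\nu$, in order of first occurrence from the root. Let $p_i$ map $j$ to $L_j$ for $j\in\{j_1,\dots,j_i\}$.

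The first $j_{i+1}$-node on the path is $p_i$-live. By induction, the unfolding therefore meets $T_{p_i}$, then $A_{p_i,j_{i+1}}$, then $T_{p_{i+1}}$. Here $p_{i+1}$ is a legal state because no alarm is met. In particular, all the sets $C_{j_i}$ are included in $|T_\emptyset|$.

Finally, $\nu$ is $p_d$-live. Its contribution to $W$ is therefore either one of the $C_{j_i}$ or included in $|T_{p_d}|$. So $W\subseteq|T_\emptyset|$. ∎

**Lemma 7.** In either mode, one can compute a coding of every type.

*Proof.* Let $\alpha=\alpha_1\to\cdots\to\alpha_n\to o$. By induction, take codings $(\vec s^{\,i},r^i)$ of the $\alpha_i$. For $M:\alpha$ put
$$\widehat M=\lambda\vec k^1\cdots\vec k^n.\ M\,(r^1\vec k^1)\cdots(r^n\vec k^n).$$
Its type has a coding $(\vec s,r)$ by Lemma 6, which includes the case $n=0$. By Lemma 5,
$$M\vec Q\ \preceq\ \widehat M\,(\vec s^{\,1}Q_1)\cdots(\vec s^{\,n}Q_n)\ \preceq\ r\,(\vec s\,\widehat M)\,(\vec s^{\,1}Q_1)\cdots(\vec s^{\,n}Q_n).$$
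So the terms $\lambda M.\,s_p\widehat M$ and $\lambda\vec q\,\vec y.\ r\,\vec q\,(\vec s^{\,1}y_1)\cdots(\vec s^{\,n}y_n)$ form a coding of $\alpha$. ∎

*Proof of Theorem 4.* Let $M:\alpha$ be pure.

In the exact coding, each $s_iM$ is a closed first-order term whose only constant is $\sqcup$. It is therefore $\equiv\lambda\vec v.\bigsqcup_{l\in L}v_l$ for some nonempty $L$. Hence $M\equiv E$ for some $E$ in a computable finite list of terms whose only constant is $\sqcup$.

In the detecting coding, each $s_iM$ is a projection, $\lambda\vec v.[\sharp_1]$ or $\lambda\vec v.[\sharp_2]$. Hence $M\lhd D$ for some $D$ in a computable finite list of terms whose only constants are $[\sharp_1]$ and $[\sharp_2]$.

For each pair $(E,D)$ from these lists, define the pure term
$$P_{E,D}=\lambda\vec y.\ w\,t\,t,\qquad
w=\lambda v_1v_2.\ D[v_1/[\sharp_1],\,v_2/[\sharp_2]]\ \vec y,\qquad t=E[w/\sqcup]\ \vec y .$$
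We show that $M\equiv P_{E,D}$ whenever $M\equiv E$ and $M\lhd D$.

Substitute closed arguments $\vec Q$ for $\vec y$. Since $M$ and $P_{E,D}$ are pure, we may rename labels so that $\sharp_1,\sharp_2$ do not occur in $\vec Q$. Put $W=|M\vec Q|$, which is disjoint from $Z$. There are two cases.

- Suppose $|D\vec Q|=W$. Then $w$ ignores its arguments and has value $W$. So $|w\,t\,t|=W$.
- Suppose $|D\vec Q|=W_0\cup Z$ with $W_0\subseteq W$. Then $|w\,t_1t_2|=W_0\cup|t_1|\cup|t_2|$. Normalize $E[z/\sqcup]\,\vec Q$ with $z$ a fresh variable. The result is a tree of $z$-nodes and $\sqcup$-nodes whose leaves have union $W$. Substituting $w$ for $z$ can add only $W_0$, so $|t|=W$. Again $|w\,t\,t|=W$. ∎

## 5. Decidability: proof of (B)

If $\Sigma$ has no type family, there are no atoms. Since all quantifier domains are nonempty, the problem is then trivial. If $\Sigma$ has exactly one family, that family has kind $\mathrm{Type}$ and is self-contained. So it suffices to decide a closed $a$-formula $F$, where $a$ is self-contained.

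Call a constant *foreign* if its type does not have target $a$. A type built from $a$ is determined by its arity. Induction on $M$, using inversion, therefore gives the following for closed atoms whose types are built from $a$:

> **(∗)** $\{G\vdash M:A\}$ is valid if and only if $G$ declares no name twice, $M$ contains no foreign constant, and $\operatorname{supp}M\subseteq\operatorname{dom}G$.

### Step 1: finitely many arities

Consider the arities of the names in $F$ and of the declarations in its schemas. Choose $k\ge1$ such that $(o^k\to o)\to o$ is not among them, and let $\mathcal A$ consist of those arities and this new one. Let $j$ be a name of the new arity and put $J=j\,(\lambda v_1\cdots v_k.v_1)$.

Call a term *tame* if it has no foreign constants and all its names have arities in $\mathcal A$. Let $\sigma$ replace each foreign constant, and each name with arity outside $\mathcal A$, by the term $\lambda\vec x.J$ of the same arity.

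If $\sigma$ changes a closed term $M$, then $j\in\operatorname{supp}\sigma M$, as one sees from an outermost replaced symbol. By (∗), no context arising from $F$ then types either $M$ or $\sigma M$. So applying $\sigma$ to the term in an atom never changes its validity.

The map $\sigma$ is idempotent and commutes with instantiation. By induction on formulas, applying it to the terms in $F$, or to the values of variables, does not change validity. We may thus assume that the terms in $F$ are tame and let quantifiers range over tame terms.

### Step 2: supports as values

For $\beta=\beta_1\to\cdots\to\beta_m\to o$, define join terms
$$\mathrm{in}_\beta(t)=\lambda\vec x.\ t\sqcup\mathrm{out}_{\beta_1}(x_1)\sqcup\cdots\sqcup\mathrm{out}_{\beta_m}(x_m),$$
$$\mathrm{out}_\beta(x)=x\ \mathrm{in}_{\beta_1}([\emptyset])\cdots\mathrm{in}_{\beta_m}([\emptyset]).$$

A *labelling* $\ell$ assigns a finite set of names to each name. Obtain the join term $M^\ell$ from $M$ by replacing each name $n$ with $\mathrm{in}([\ell(n)])$ and each constant with $\mathrm{in}([\emptyset])$. This operation respects βη and commutes with substitution for variables. Write $\iota$ for the labelling $n\mapsto\{n\}$, and $0$ for $n\mapsto\emptyset$.

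For closed $M$,
$$|\mathrm{out}(M^\ell)|=\bigcup_{n\in\operatorname{supp}M}\ell(n).\tag{2}$$
This follows by induction on normal forms, with free variables replaced by $\mathrm{in}([\emptyset])$. Indeed, $\mathrm{out}$ turns $\lambda\vec x.\,h\,\vec M$ into the join of the label of $h$ and the terms $\mathrm{out}(M_i)$.

### Step 3: finitely many templates

A closed join term is *blank* if its only constants are $\sqcup$ and $[\emptyset]$. Every blank term is a pure term applied to these two constants. By Theorem 4, we can compute finitely many representatives for the blank terms of each type.

For closed $M:\alpha$ and $n\in\operatorname{supp}M$, the *profile* of $n$ in $M$ is the set of blank tuples $\vec Q$ with $n\in|M^\iota\vec Q|$. Profiles can be computed on the representatives. Their number is bounded by a computable number $K_\alpha$.

For any tuple $\vec Q$ of closed join terms, let $\vec Q^0$ result from replacing every $[S]$ by $[\emptyset]$. Ground constants play no part in reduction, so
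$$|M^\ell\vec Q|=|M^0\vec Q|\cup\bigcup\{\ell(n):\vec Q^0\text{ lies in the profile of }n\text{ in }M\}.\tag{3}$$

Two distinct names of $M$ are *twins* if they have the same arity and profile. A labelling $\ell$ is *admissible* for $M$ if:

- the sets $\ell(n)$, for $n\in\operatorname{supp}M$, are nonempty and pairwise disjoint;
- the members of $\ell(n)$ have the arity of $n$;
- $\ell(n)$ is a singleton unless $n$ has a twin in $M$.

**Lemma 8.** For each $\alpha$ one can compute a finite set of closed tame terms of arity $\alpha$, called *templates*, with these properties.

(a) For every closed tame $M:\alpha$, there are a template $T$ and an admissible $\ell$ with $M^\iota\equiv T^\ell$.

(b) For every template $T$ and admissible $\ell$, there is a closed tame $M$ with $M^\iota\equiv T^\ell$.

*Proof.* Fix a list $\vec n$ containing $2K_\alpha$ names of each arity in $\mathcal A$. Let $\vec c$ list the non-foreign constants. The templates are the terms $P\,\vec c\,\vec n$, where $P$ ranges over the representatives from Theorem 4 at the appropriate type.

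(a) Group the names of $M$ by arity and profile. In each group with more than two members, keep two and replace all the others by one of those two. Call the result $M_0$, and let $\ell(n)$ be the set of names of $M$ sent to $n$.

By (3), the retained names keep their profiles and $M^\iota\equiv M_0^\ell$. Thus $\ell$ is admissible for $M_0$.

After renaming, $M_0=P_0\,\vec c\,\vec n$ with $P_0$ pure. Replacing $P_0$ by its representative gives a template $T$ with $T^{\ell'}\equiv M_0^{\ell'}$ for every $\ell'$. So $T$ has the same support as $M_0$, by (2), and the same twins. This proves (a).

(b) Rename the names of $T$ so that $n\in\ell(n)$ for each of them. We add the missing names one at a time, using the following claim.

*Claim.* Let $n,n'$ be twins in a closed tame term $M$, and let $n''\notin\operatorname{supp}M$ have their arity. There is a closed tame $M'$ such that, for every labelling $\rho$,
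$$(M')^\rho\equiv M^{\rho'},\qquad\text{where }\rho'=\rho[n\mapsto\rho(n)\cup\rho(n'')].$$

By (2) and (3), the old names keep their profiles in $M'$. So the claim can be iterated, and it proves (b).

Suppose first that $n$ takes $m\ge1$ arguments. Obtain $M'$ by replacing $n$ with
$$\lambda x_1\cdots x_m.\ n\,(\lambda\vec y.\,n''\,x_1\cdots x_m)\,x_2\cdots x_m .$$
Under $\rho$, its value on arguments $\vec Q$ is $\rho(n)\cup\rho(n'')\cup\bigcup_i|\mathrm{out}(Q_i)|$. This is the value of $\mathrm{in}([\rho'(n)])\,\vec Q$, so Lemma 5 gives the claim.

Suppose instead that $n$ has arity $o$. Write $M=\lambda\vec y.R$ with $R$ of arity $o$, and put
$$M'=\lambda\vec y.\ R\big[\,R[n''/n']\,/\,n\,\big].$$
Given $\vec Q$, normalize $R^\rho[\vec Q/\vec y]$ with $n$ and $n'$ left as variables. Since they are twins, both occur or neither does. Let $C$ be the union of the other leaves. If neither occurs, both sides of the claim have value $C$. If both occur, both sides have value $C\cup\rho(n)\cup\rho(n')\cup\rho(n'')$. ∎

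### Step 4: reduction to Presburger arithmetic

Consider the first-order theory of finite sets of names with arities in $\mathcal A$. Its language has union, inclusion, constants $\{n\}$ for the names in $F$, and Presburger arithmetic on the numbers $\#_\beta X$ of members of $X$ of arity $\beta$.

This theory is decidable by the Feferman–Vaught argument [10]. Describe a tuple of sets by the number of names of each arity in each finite Venn region. Choosing a further set amounts to splitting each of these numbers in two and choosing finitely many names from the infinite outer region. This translates every sentence into Presburger arithmetic.

We translate $F$ into this theory from the outside in.

*Term quantifiers.* Replace $\exists x{:}\alpha$ by a disjunction over the templates $T$. In the disjunct for $T$, existentially quantify sets $\ell(n)$, for $n\in\operatorname{supp}T$, subject to admissibility. Treat $\forall$ dually. Rename the names of each chosen template apart from those of $F$ and of earlier templates.

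*Context quantifiers.* Give each block of $\mathcal C$ the vector that counts its declarations of each arity. A set $X$ is the domain of a repetition-free instance of $\mathcal C$ exactly when $(\#_\beta X)_\beta$ is an $\mathbb N$-linear combination of these vectors. Translate $\Pi\Gamma{:}\mathcal C.F'$ by quantifying universally over such sets $X_\Gamma$.

Instances with a repeated name exist exactly when $\mathcal C$ has a nonempty block. In that case, add as a conjunct the translation of $F'$ with every atom containing $\Gamma$ replaced by $\bot$.

*Atoms.* Consider $\{\Gamma,n_1{:}A_1,\dots,n_k{:}A_k\vdash t:A\}$, with templates $\vec T$ chosen for the free variables $\vec x$ of $t$. Combine their labellings into one labelling $\ell$, with $\ell(n)=\{n\}$ for the names in $F$. If $M_i^\iota\equiv T_i^\ell$ for all $i$, then Lemma 5 and (2) give
$$\operatorname{supp}t[\vec M/\vec x]=\bigcup\{\ell(n):n\in\operatorname{supp}t[\vec T/\vec x]\}.$$
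The index set on the right is computed by normalization. By (∗), the atom says that the $n_i$ are distinct and outside $X_\Gamma$, and that this union is contained in $X_\Gamma\cup\{n_1,\dots,n_k\}$. If there is no context variable, read $X_\Gamma$ as $\emptyset$.

By induction on formulas, the translation preserves truth. The term quantifier cases use both parts of Lemma 8. This proves (B). ∎

## 6. Two type families: proof of (C)

Let $a$ and $b$ be the first two families declared in $\Sigma$. Then $a:\mathrm{Type}$ and $b:A_1\to\cdots\to A_k\to\mathrm{Type}$, where $k\ge0$ and the $A_i$ are built from $a$ alone.

Choose distinct names $u_i$, different from all other names in use, and put
$$U=(u_1{:}A_1,\dots,u_k{:}A_k),\qquad B=b\,u_1\cdots u_k .$$
In context $U$, the types $a$ and $B$ are well-formed, atomic and distinct.

### 6.1 True arithmetic

The quantifier domains and the validity of closed atoms are decidable. Gödel numbering therefore reduces validity to true arithmetic.

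For the converse, let all context quantifiers use the schema with these one-declaration blocks:

- $y{:}A$, for each $A$ among $a,\ a\to a,\ a\to a\to a,\ A_1,\dots,A_k$;
- $\{\vec x\}\ y:b\,\vec x$;
- $\{\vec x\}\ y:b\,\vec x\to a$.

With $x,y,m$ of arity $o$, define
$$\begin{aligned}
\mathrm{Name}(x)&:=(\exists\Gamma.\{\Gamma\vdash x:a\})\wedge(\exists\Gamma\,\exists\vec z.\{\Gamma\vdash x:b\,\vec z\}),\\
x\in\Gamma&:=\mathrm{Name}(x)\wedge\{\Gamma\vdash x:a\},\\
R_m(x,y)&:=\Pi\Gamma.\ \{\Gamma\vdash m:a\}\supset\{\Gamma\vdash x:a\}\supset\{\Gamma\vdash y:a\}.
\end{aligned}$$

The formula $\mathrm{Name}(x)$ holds exactly for names of arity $o$. Such names clearly satisfy it. Conversely, the head of $x$ cannot be a constant, because a constant's type has only one target family. The head is therefore a name declared with target $b$, and the schema permits this only at arity $o$.

Consequently, through $\in$, context variables range over exactly the finite sets of names of arity $o$.

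*Claim.* Let $X,Y$ be disjoint finite sets of such names and let $\phi:X\to Y$. There is a closed term $m$ such that, for $x\in X$ and $y\in Y$, the formula $R_m(x,y)$ holds exactly when $y=\phi(x)$.

Take fresh names $e:o$, $g:o\to o\to o$, and $f_y:o\to o$ for $y\in Y$. Put $m=g\,t_1\,(g\,t_2\cdots(g\,t_d\,e))$, where the $t_i$ list all terms $f_y\,y$ for $y\in Y$ and $f_{\phi(x)}\,x$ for $x\in X$.

If $\Gamma$ types $m$, inversion shows that $x$ and $\phi(x)$ both check against the domain type of $f_{\phi(x)}$. So they have the same declared type, and $R_m(x,\phi(x))$ holds.

If $y\ne\phi(x)$, extend $U$ as follows. Give $y$ and the members of $\phi^{-1}(y)$ the type $B$, and give $f_y$ the type $B\to a$. Give every other name of $m$ the type of its arity built from $a$. This is an instance of the schema in which $m$ and $x$ have type $a$ and $y$ does not. This proves the claim.

We can therefore quantify over functions between disjoint finite sets $X,Y$: quantify over $m$ and require that $R_m$, restricted to $X\times Y$, is the graph of a function. The following relations between cardinalities are now definable.

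- $\#X=\#Y$: there is a bijection from $X\setminus Y$ to $Y\setminus X$.
- $\#X+\#Y=\#W$: some $X'\subseteq W$ has $\#X'=\#X$ and $\#(W\setminus X')=\#Y$.
- $\#X\cdot\#Y=\#W$: there are a set $W'$, disjoint from $X\cup Y$ and with $\#W'=\#W$, and functions $W'\to X$ and $W'\to Y$ that together give a bijection $W'\to X\times Y$.

This interprets $(\mathbb N,+,\times)$ and proves (C1).

For (C3), fix an r.e. set of sound finitary rules. By induction on $d$, the sequents derivable with ω nested at most $d$ deep form an arithmetical set. By (C1) and Tarski's undefinability theorem, the valid formulas do not.

### 6.2 One quantifier suffices

We use the following theorem of Loader [11]. Given a finite set $\{1,\dots,q\}$, a type $\alpha$, and an element $\delta$ of type $\alpha$ in the full function hierarchy over that set, it is undecidable whether $\delta$ is the denotation of a pure term. The halting problem reduces to this problem [12].

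We construct a conjunction of atoms with one free variable $X$ that is satisfiable exactly when $\delta$ is so definable. As in the undecidability proofs for β-matching [13, 14], some constraints fix the shape of $X$ and others evaluate it.

Put $\kappa=(o\to o)^q\to o$ and $\beta^*=\beta[\kappa/o]$. The variable $X$ has arity $\alpha^*$. For a pure $Y:\alpha$, let $Y^*$ be $Y$ retyped at $\alpha^*$. In long form, leaving the η-expansions of the $s_i$ implicit,
$$(\lambda\vec x.\,h\,Y_1\cdots Y_m)^*=\lambda\vec x\,s_1\cdots s_q.\ h\,Y_1^*\cdots Y_m^*\,s_1\cdots s_q .$$

**Purity.** Impose the two atoms $\{U\vdash X:\alpha^*[a/o]\}$ and $\{U\vdash X:\alpha^*[B/o]\}$. Every pure $X$ satisfies both.

If $X$ is not pure, take an outermost subterm headed by a constant or name. All heads above it are bound variables. It is therefore checked against $a$ in the first atom and against $B$ in the second. Its head cannot have both targets in the same context. So the two atoms say exactly that $X$ is pure.

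**Many sorts.** For pure $X$, we can now impose any simple typing judgement $\Delta\vdash t:\tau$ over finitely many base sorts, where $t$ is built from $X$, bound variables and the names in $\Delta$, with matching arities. To do so, take the atoms $\{U,\chi\Delta\vdash t:\chi\tau\}$ for all maps $\chi$ from the sorts to $\{a,B\}$.

This works because checking a normal term of the correct arity amounts to a fixed list of equality tests between sorts. Two sorts are equal exactly when every $\chi$ identifies them.

**Shape.** With distinct sorts $c_i,d_i,r$, impose
$$\vdash X:\alpha\big[\,(c_1\to d_1)\to\cdots\to(c_q\to d_q)\to r\ /\ o\,\big].$$
Then $X$ is a tree of nodes of the form
$$\lambda\vec x\,s_1\cdots s_q.\ h\,N_1\cdots N_m\,s_1'\cdots s_q'.\tag{4}$$
Here $h$ is an $x$-variable, the $N_l$ are nodes, and $s_i'$ is the $i$th $s$-variable of this node or of an ancestor.

Indeed, only $x$-variables have target $r$. An argument of type $c_i\to d_i$ must be $\lambda v.\,s_i'\,v$, because $v$ is the only variable in scope with target $c_i$. Conversely, every $Y^*$ satisfies this constraint.

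**Locality.** For each $i$ we force $s_i'=s_i$ at every node. Use sorts $0,1,c$ and names
$$p_0:c\to0,\qquad p_1:c\to1,\qquad f:0\to1\to c,\qquad g:c\to c\to c,\qquad e:c .$$
Write $\langle t_1,\dots,t_m\rangle$ for $g\,t_1(\cdots(g\,t_m\,e))$. By recursion on $\beta=\beta_1\to\cdots\to\beta_m\to o$, define
$$\begin{aligned}
O_\beta&=\lambda z_1\cdots z_m\,\vec s.\ s_i\,\langle H_{\beta_1}(z_1),\dots,H_{\beta_m}(z_m)\rangle,\\
H_\beta(z)&=f\ (z\,O_{\beta_1}\cdots O_{\beta_m}\,p_0\cdots p_0)\ (z\,O_{\beta_1}\cdots O_{\beta_m}\,p_1\cdots p_1).
\end{aligned}$$
Impose the judgement $H_\alpha(X):c$.

To see its effect, let $N$ be a node of the form (4). Let $\theta$ send the $x$-variables of its ancestors to the corresponding terms $O$, and their $s$-variables to $p_0$ or $p_1$. For $\epsilon\in\{0,1\}$, let $\theta_\epsilon$ extend $\theta$ by sending $\vec x$ to the terms $O$ and every $s_l$ to $p_\epsilon$. Then
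$$H(N\theta)=f\ \big((s_i'\theta_0)\,\langle H(N_l\theta_0)\rangle_l\big)\ \big((s_i'\theta_1)\,\langle H(N_l\theta_1)\rangle_l\big).$$
This has sort $c$ exactly when $s_i'\theta_0=p_0$, $s_i'\theta_1=p_1$, and every $H(N_l\theta_\epsilon)$ has sort $c$. The first two conditions hold together exactly when $s_i'$ is bound at $N$ itself.

By induction on nodes, the constraints imposed so far hold exactly when $X=Y^*$ for some pure $Y:\alpha$.

**Evaluation.** Say that a closed term of type $\kappa$ *represents* $j\in\{1,\dots,q\}$ if it equals $\lambda\vec s.\,s_j\,e$. Extend this to a logical relation between closed terms of type $\beta^*$ and elements of type $\beta$. By the fundamental lemma, $Y^*$ represents the denotation of $Y$.

Every element $\gamma$ has a computable representative $\ulcorner\gamma\urcorner$, with no constants and no name other than $e$. To see this, note that if $t$ represents $j$, then
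$$\lambda\vec s.\ t\,(\lambda v.\,t_1\vec s)\cdots(\lambda v.\,t_q\vec s)=t_j .$$
So case distinctions are definable. Now proceed by induction on the type of $\gamma$. The term $\ulcorner\gamma\urcorner$ applies each of its arguments to the representatives of all possible inputs. It branches on the results, which determine the finite tables of its arguments, and returns the representative of the value of $\gamma$.

For each full tuple $\vec\gamma$ of arguments for $\delta$, impose
$$X\,\ulcorner\gamma_1\urcorner\cdots\ulcorner\gamma_n\urcorner\ p_0\cdots p_1\cdots p_0\ :\ 1,$$
where the single $p_1$ is in position $\delta(\vec\gamma)$. For $X=Y^*$, these judgements hold exactly when $Y$ denotes $\delta$.

Let $F_1,\dots,F_d$ be all the atoms imposed. Then $\forall X.(F_1\supset\cdots\supset F_d\supset\bot)$ is valid exactly when $\delta$ is not definable. Definability is r.e. and undecidable, so its complement is not r.e. This proves (C2) and completes the proof of Theorem 1. ∎

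## 7. Without context quantifiers: proof of Theorem 3

The first case follows from (B).

**At least two families, all of kind Type.** Section 6.2 uses no context quantifiers, so it gives the lower bound $\mathbf 0'$.

For the upper bound, take the finite full function hierarchy whose base consists of the families and an element $\mathrm{err}$. For a type $A=A_1\to\cdots\to A_n\to c$, with $c$ a family, define an element $e_A$ and a predicate $\mathrm{ok}_A$ together:

- $e_A(d_1,\dots,d_n)=c$ if $\mathrm{ok}_{A_i}(d_i)$ for all $i$, and equals $\mathrm{err}$ otherwise;
- $\mathrm{ok}_A(d)$ holds if $d(e_{A_1},\dots,e_{A_n})=c$.

Let $G$ be a repetition-free context. Interpret each constant or declared name of type $A$ by $e_A$, and each undeclared name by the constant function $\mathrm{err}$. Induction on normal forms shows that $\{G\vdash M:A\}$ is valid exactly when $\mathrm{ok}_A([\![M]\!]_G)$.

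Types here contain no terms, so a formula without context quantifiers involves only finitely many fixed contexts $G$. A quantified term $M$ matters only through the tuple $([\![M]\!]_G)_G$, which lies in a finite set. A halting oracle decides which tuples are realized by closed terms. The formula can then be evaluated by a finite search.

**A dependent family.** The upper bound is that of (C1). For the lower bound, let $p$ be the first family whose kind is not $\mathrm{Type}$. Its kind is $A_1\to\cdots\to A_k\to\mathrm{Type}$, with $k\ge1$ and all $A_i$ simple types. Let $c$ be the target of $A_1$, and put
$$G=(u_2{:}A_2,\dots,u_k{:}A_k,\ f{:}c\to c,\ z{:}c),\qquad P(t)=p\,(\lambda\vec y.t)\,u_2\cdots u_k .$$
Write $t\approx t'$ for the atom $\{G,n{:}P(t)\vdash n:P(t')\}$. For terms of type $c$ in $G$, it is valid exactly when $t=t'$. Define
$$\mathrm{Num}(X):=\{\cdot\vdash X:(c\to c)\to c\to c\}\ \wedge\ X f(fz)\approx f(Xfz).$$

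Church numerals satisfy this formula. Conversely, if $X$ satisfies it, then $X$ has no names, so $t=Xfz$ satisfies $t[fz/z]=f\,t$. Comparing heads, either $t=z$, or $t=f\,t'$ where $t'$ satisfies the same equation. Hence $t=f^nz$, and $X$ is a Church numeral.

On numerals, $Xf(Yfz)\approx Wfz$ defines addition and $X(Yf)z\approx Wfz$ defines multiplication. This interprets true arithmetic. ∎
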